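\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title[A short proof of the Chan--Pak rank inequality]{A coordinatewise coupling of linear extensions and a short proof of the Chan--Pak rank inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Virtanen recently proved the Chan--Pak rank inequality by coupling the sets that precede a fixed element $x$ in random linear extensions, at two consecutive ranks of $x$. We give a short, self-contained proof of all four parts of that theorem. When positions are measured from $x$, the two linear extensions themselves can be coupled so that no element moves to the right as the rank of $x$ increases. This stronger statement is easier to prove: it reduces to a three-case check on a single transposition, adapted from Huber's bounding chain. The proof needs neither Fishburn's inequality nor any other correlation inequality, and it includes an elementary proof of Stanley's log-concavity inequality.
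\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{The inequality}
Fix an element $x$ of an $n$-element poset $P=(V,\prec)$. The \emph{rank} of $x$ in a linear extension is its position, counted from $1$. For an integer $k$, write $N_k$ for the number of linear extensions in which $x$ has rank $k$, and call $k$ \emph{feasible} if $N_k>0$. Stanley~\cite{Stanley} derived $N_k^2\ge N_{k-1}N_{k+1}$ from the Alexandrov--Fenchel inequality. Chan and Pak~\cite[Conjecture~10.4]{Survey} conjectured the strengthening
\[
(a+h-1)N_{a+h-1}N_a\ \ge\ (a-1)N_{a-1}N_{a+h}+hN_aN_{a+h}\qquad(a,h\ge1),\tag{T}
\]
and Virtanen~\cite{Virtanen} proved it.

\subsection{Main result}
When $p+1$ is feasible, take a uniform linear extension in which $x$ has rank $p+1$, and let $\mu_p$ be the law of the set of $p$ elements before $x$. Among the extensions in which $x$ has rank $k$, let $L_k$ count those where $x$ directly follows one of its lower covers, and let $U_k$ count those where $x$ directly precedes one of its upper covers. For feasible $k$, the corresponding frequencies are $\ell_k=L_k/N_k$ and $u_k=U_k/N_k$. We give a new proof of the following theorem.

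\begin{theorem}[{Virtanen \cite{Virtanen}}]\label{thm:main}
The following hold for every finite poset $P$ and every $x\in P$.
\begin{enumerate}
\item If $p+1$ and $p+2$ are feasible, then $I\sim\mu_p$ and $J\sim\mu_{p+1}$ can be coupled so that $I\subset J$ and $|J\setminus I|=1$.
\item If $k$ and $k+1$ are feasible, then
\[
(k-1)\ell_k\ge k\ell_{k+1},\qquad (n-k)u_k\le(n-k-1)u_{k+1},
\]
and $N_k-U_k=N_{k+1}-L_{k+1}>0$, so that $N_{k+1}/N_k=(1-u_k)/(1-\ell_{k+1})$. The ratio $N_{k+1}/N_k$ is nonincreasing over feasible $k$.
\item For each $k\ge1$,
\[
D_k:=kN_k^2-(k-1)N_{k-1}N_{k+1}-N_kN_{k+1}\ \ge\ N_kU_k\ \ge\ 0.
\]
\item Inequality \textup{(T)} holds for all integers $a,h\ge1$.
\end{enumerate}
\end{theorem}

The idea is to keep the whole linear extension and to put the origin at $x$. Let $\Omega_k$ be the set of order-preserving bijections
\[
f\colon V\to\{1-k,\dots,n-k\}\qquad\text{with } f(x)=0.
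\]
These are the linear extensions in which $x$ has rank $k$, with $k$ subtracted from every position, so $|\Omega_k|=N_k$. Write $g\le f$ if $g(v)\le f(v)$ for all $v\in V$.

\begin{theorem}[Coordinatewise coupling]\label{thm:coupling}
If $k$ and $k+1$ are feasible, there is a random pair $(F,G)$ such that $F$ is uniform on $\Omega_k$, $G$ is uniform on $\Omega_{k+1}$, and $G\le F$.
\end{theorem}

\subsection{Consequences}
Part~(1) of Theorem~\ref{thm:main} is what remains of Theorem~\ref{thm:coupling} when only the signs of the coordinates are recorded. Stanley's inequality comes from looking at the two neighbours of $x$. The factors in part~(2) come from the same observation, applied after a long chain has been attached below $x$. For feasible $k$ and $k+1$ we obtain part~(3) in the slightly sharper form $D_k\ge N_kU_k/(1-\ell_{k+1})$.

\subsection{Relation to previous work}
\emph{The earlier proof.} The only earlier proof of Theorem~\ref{thm:main} that we know is the one in~\cite{Virtanen}. It works on prefix sets, whose weights are products of extension counts. It builds reversible chains whose rates are ratios of such counts, compares the rates by Fishburn's inequality~\cite{Fishburn} (a consequence of the four functions theorem), and balances them in a joint generator with five kinds of move. On $\Omega_k$ the measure is uniform and the moves are involutions. There are therefore no rates to compare, and Lemma~\ref{lem:local} replaces Fishburn's inequality, the endpoint estimates, the rate budgets and the joint generator.

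We keep from~\cite{Virtanen} the route from a coupling to cover frequencies and then to (T), including the swap identity~\eqref{eq:swap}, the treatment of vanishing counts and the final telescoping. A direct estimate takes the place of the four-term certificate for $D_k$.

\emph{Markov chains on linear extensions.} Our moves are the adjacent transpositions of Karzanov and Khachiyan~\cite{KK}, together with one transposition across $x$. Involutions of this kind, acting on extensions with prescribed positions, were studied by Chan, Pak and Panova~\cite[\S7]{CPP}. Bubley and Dyer~\cite{BD} coupled adjacent transpositions by using either equal or opposite coins. Huber~\cite{Huber06} used this choice to maintain an upper bound on the position of each element in a perfect sampling algorithm. Lemma~\ref{lem:local} and its three cases are a version of Huber's argument; see \cite[Theorem~2]{Huber25}. What we add is that the argument tolerates the move across $x$ and, after centring at $x$, compares two different ranks.

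\emph{Other ingredients.} Deriving stochastic domination from order-preserving dynamics is Holley's method~\cite{Holley}, which we phrase as a minimization. Besides~\cite{Virtanen}, Li~\cite{Li} recently used it to prove log-concavity for longest increasing subsequences. Adjoining auxiliary elements to a poset is a familiar device; see, for example, \cite[\S6.3]{CPcorr}. No result of these papers is assumed below.

\subsection{Organization}
Section~\ref{sec:prelim} describes the feasible ranks. Section~\ref{sec:swaps} introduces the moves, and Section~\ref{sec:coupling} proves Theorem~\ref{thm:coupling}. Theorem~\ref{thm:main} follows in Section~\ref{sec:deduction}.

\section{Notation and feasible ranks}\label{sec:prelim}

We identify $f\in\Omega_k$ with the word that lists $V$ in increasing order of $f$. In this word, a neighbour of $x$ is a lower or upper cover of $x$ exactly when it is comparable with $x$.

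\begin{lemma}\label{lem:ranks}
The feasible ranks form an interval. If $k$ and $k+1$ are feasible, then
\begin{equation}\label{eq:swap}
N_k-U_k=N_{k+1}-L_{k+1}>0,
\end{equation}
and there exist $f\in\Omega_k$ and $g\in\Omega_{k+1}$ with $g\le f$.
\end{lemma}

\begin{proof}
Suppose $d$ elements lie below $x$ and $r$ are incomparable with $x$. Every feasible rank lies between $d+1$ and $d+r+1$. List the elements below $x$, then those incomparable with $x$, then those above $x$, ordering each block compatibly with $P$. Inserting $x$ into any of the $r+1$ gaps of the middle block gives a linear extension, so all these ranks are feasible.

The left side of \eqref{eq:swap} counts the $f\in\Omega_k$ in which $x$ directly precedes an element $y$ incomparable with it. The right side counts the $g\in\Omega_{k+1}$ in which $x$ directly follows such an element. Interchanging $x$ and $y$ is a bijection between these sets, and they are nonempty by the construction above. A corresponding pair has $g(x)=f(x)$, $g(y)=f(y)-2$, and $g(v)=f(v)-1$ for all other $v$. Hence $g\le f$.
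\end{proof}

\section{Swaps at a fixed rank}\label{sec:swaps}

A \emph{window} is a pair $W=\{i,j\}$, with $i<j$, of consecutive members of $\mathbb Z\setminus\{0\}$. Thus either $j=i+1$ or $W=\{-1,1\}$. The swap at $W$ is \emph{allowed} for $f\in\Omega_k$ if $f$ takes both values $i,j$ and exchanging these values gives an order-preserving map. Let $\tau_Wf$ be that map if the swap is allowed, and let $\tau_Wf=f$ otherwise. Then $\tau_W$ is an involution of each $\Omega_k$.

If $f(a)=i$ and $f(b)=j$, the \emph{$W$-segment} of $f$ is the word $ab$, or the word $axb$ when $W=\{-1,1\}$. The swap reverses this segment and keeps the relative order of every other pair. Elements that occur in opposite orders in two linear extensions are incomparable, so we have the following rule.

\begin{quote}
\emph{Reversal rule.} If some linear extension of $P$ lists the elements of the $W$-segment of $f$ in reverse order, not necessarily consecutively, then the swap at $W$ is allowed for $f$.
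\end{quote}

\begin{lemma}\label{lem:connected}
Any two members of $\Omega_k$ are joined by a sequence of allowed swaps.
\end{lemma}

\begin{proof}
Fix $f_0,g\in\Omega_k$. Among the maps reachable from $f_0$, choose $f$ to maximize $\sum_v f(v)g(v)$. Swapping elements $a,b$ at positions $i<j$ changes this sum by $(j-i)(g(a)-g(b))$, so no allowed swap has $g(a)>g(b)$. By the reversal rule, $g$ therefore increases along the part of $f$ before $x$, and also along the part after $x$.

Suppose the sets $\{f<0\}$ and $\{g<0\}$ differ. They have equal size, so $g$ is positive somewhere on the first part and negative somewhere on the second. Then $a=f^{-1}(-1)$ and $b=f^{-1}(1)$ satisfy $g(a)>0>g(b)$. The reversal rule allows their swap, a contradiction. So the two sets agree, and $f=g$.
\end{proof}

\section{The coordinatewise coupling}\label{sec:coupling}

A swap preserves the relation $g\le f$ either when it is applied to both maps, or when it is applied to each one alone.

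\begin{lemma}\label{lem:local}
Let $f\in\Omega_k$ and $g\in\Omega_{k+1}$ satisfy $g\le f$, and let $\tau=\tau_W$ for a window $W$. Then either $\tau g\le\tau f$, or both $\tau g\le f$ and $g\le\tau f$.
\end{lemma}

\begin{proof}
Write $W=\{i,j\}$ with $i<j$. The map $\tau$ can only exchange the values $i$ and $j$, and no element other than $x$ has a value between them. Hence:
\begin{itemize}
\item[$(*)$] unless $f(v)$ and $g(v)$ both lie in $W$, the inequality $g(v)\le f(v)$ survives applying $\tau$ to $f$, to $g$, or to both.
\end{itemize}
Suppose $\tau g(a)>\tau f(a)$ for some $a$. By $(*)$, both $f(a)$ and $g(a)$ lie in $W$, so
\begin{equation}\label{eq:bad}
\tau f(a)=i,\qquad \tau g(a)=j.
\end{equation}
In particular $1-k\le i<j\le n-k-1$, so each of $f,g$ takes both values $i,j$. Since $g(a)\le f(a)$, there are three cases.

\emph{Case 1: $g(a)=f(a)=i$.} Let $b=f^{-1}(j)$. From $g(b)\le j$ we get $\tau g(b)\le j$, and then $\tau g(b)\le i$ because $b\notin\{a,x\}$. As $\tau g(a)=j$, the extension $\tau g$ lists the $W$-segment of $f$ in reverse. So the swap is allowed for $f$ and $\tau f(a)=j$, contrary to \eqref{eq:bad}.

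\emph{Case 2: $g(a)=f(a)=j$.} Let $b=g^{-1}(i)$. From $f(b)\ge i$ we get $\tau f(b)\ge i$, and then $\tau f(b)\ge j$ because $b\notin\{a,x\}$. As $\tau f(a)=i$, the extension $\tau f$ lists the $W$-segment of $g$ in reverse. So the swap is allowed for $g$ and $\tau g(a)=i$, contrary to \eqref{eq:bad}.

\emph{Case 3: $g(a)=i$ and $f(a)=j$.} By \eqref{eq:bad}, $\tau g(a)=f(a)$ and $g(a)=\tau f(a)$. No $v\ne a$ has both $f(v)$ and $g(v)$ in $W$, since that would force $f(v)=i<j=g(v)$. Now $(*)$ gives $\tau g\le f$ and $g\le\tau f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coupling}]
The finite set $\mathcal C=\{(f,g)\in\Omega_k\times\Omega_{k+1}:g\le f\}$ is nonempty by Lemma~\ref{lem:ranks}. By compactness, we may choose a probability measure on $\mathcal C$ whose marginals $\alpha,\beta$ minimize $\|\alpha\|^2+\|\beta\|^2$, where $\|\cdot\|$ is the Euclidean norm.

Fix $\tau=\tau_W$. Divide the mass of each pair $(f,g)$ equally between
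\[
\begin{cases}
(f,g)\ \text{ and }\ (\tau f,\tau g)&\text{if }\tau g\le\tau f,\\
(f,\tau g)\ \text{ and }\ (\tau f,g)&\text{otherwise.}
\end{cases}
\]
By Lemma~\ref{lem:local}, the result is again a probability measure on $\mathcal C$. In both cases $\tau$ is applied to each coordinate with probability $\frac12$, so the new marginals are $\frac12(\alpha+\alpha\circ\tau)$ and $\frac12(\beta+\beta\circ\tau)$. Since $\|\alpha\circ\tau\|=\|\alpha\|$, the parallelogram law gives
\[
\bigl\|\tfrac12(\alpha+\alpha\circ\tau)\bigr\|^2=\|\alpha\|^2-\tfrac14\|\alpha-\alpha\circ\tau\|^2,
\]
and likewise for $\beta$. Minimality forces $\alpha=\alpha\circ\tau$ and $\beta=\beta\circ\tau$. This holds for every window, so $\alpha$ and $\beta$ are uniform by Lemma~\ref{lem:connected}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:deduction}

\subsection{Prefix inclusion}
Take $(F,G)$ from Theorem~\ref{thm:coupling} with $k=p+1$. The sets $I=\{F<0\}$ and $J=\{G<0\}$ have laws $\mu_p$ and $\mu_{p+1}$ and sizes $p$ and $p+1$. Since $G\le F$, we have $I\subset J$. This is part~(1).

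\subsection{Cover frequencies}
Let $k$ and $k+1$ be feasible. For $v\prec x$, let $\lambda_k(v)$ be the probability that $v$ directly precedes $x$ in a uniform member of $\Omega_k$. Thus $\ell_k=\sum_{v\prec x}\lambda_k(v)$. In the coupling we have $G(v)\le F(v)\le-1$, so $G(v)=-1$ implies $F(v)=-1$. Hence
\begin{equation}\label{eq:neighbour}
\lambda_k(v)\ge\lambda_{k+1}(v)\qquad(v\prec x),
\end{equation}
and in particular $\ell_k\ge\ell_{k+1}$.

To gain the factors $k-1$ and $k$, we apply \eqref{eq:neighbour} to a larger poset. For $m\ge1$, form $P_m$ by adjoining a chain $z_1\prec\dots\prec z_m\prec x$, with no further relations beyond those forced by transitivity. A linear extension of $P_m$ with $x$ at rank $k+m$ amounts to a member of $\Omega_k$ together with an arbitrary choice of $m$ of the $k-1+m$ places before $x$ for the new chain. An old element $v\prec x$ directly precedes $x$ exactly when it did so in $P$ and the last of these places is not chosen. This has probability $\frac{k-1}{k-1+m}\lambda_k(v)$, and the same formula holds with $k+1$ in place of $k$. Summing \eqref{eq:neighbour} for $P_m$ over the old elements $v\prec x$ gives
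\[
\frac{(k-1)\ell_k}{k-1+m}\ \ge\ \frac{k\ell_{k+1}}{k+m}.
\]
Multiply by $m$ and let $m\to\infty$ to obtain
\begin{equation}\label{eq:lower}
(k-1)\ell_k\ge k\ell_{k+1}.
\end{equation}

In the order dual of $P$, the lower-cover frequency at rank $j$ is $u_{n+1-j}$. The inequalities $\ell_k\ge\ell_{k+1}$ and \eqref{eq:lower}, applied to the dual at ranks $n-k$ and $n-k+1$, therefore read
\[
u_k\le u_{k+1},\qquad (n-k)u_k\le(n-k-1)u_{k+1}.
\]
Finally, \eqref{eq:swap} says that $N_k(1-u_k)=N_{k+1}(1-\ell_{k+1})>0$, so
\begin{equation}\label{eq:ratio}
\frac{N_{k+1}}{N_k}=\frac{1-u_k}{1-\ell_{k+1}}.
\end{equation}
On the right, the numerator is nonincreasing in $k$ and the denominator is nondecreasing. At the largest feasible rank, $N_{k+1}/N_k=0$. This completes part~(2), which contains Stanley's inequality.

\subsection{The defect bound}
Let $k\ge1$. When $N_{k+1}=0$, we have $D_k=kN_k^2\ge N_kU_k$. When $N_k=0$, Lemma~\ref{lem:ranks} gives $N_{k-1}N_{k+1}=0$, so $D_k=N_kU_k=0$. We may thus assume that $k$ and $k+1$ are feasible. Then
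\[
\frac{N_{k-1}}{N_k}\le\frac{1-\ell_k}{1-u_k}.
\]
This is trivial if $N_{k-1}=0$, and otherwise it follows from \eqref{eq:ratio} at $k-1$ and $u_{k-1}\le u_k$. Combining it with \eqref{eq:ratio} and then using \eqref{eq:lower}, we get
\begin{equation}\label{eq:defect}
\begin{aligned}
\frac{D_k}{N_kN_{k+1}}&=k\frac{N_k}{N_{k+1}}-(k-1)\frac{N_{k-1}}{N_k}-1\\
&\ge\frac{k(1-\ell_{k+1})-(k-1)(1-\ell_k)}{1-u_k}-1\ \ge\ \frac{u_k}{1-u_k}.
\end{aligned}
\end{equation}
Hence $D_k\ge N_{k+1}U_k/(1-u_k)=N_kU_k/(1-\ell_{k+1})\ge N_kU_k$, which is part~(3).

\subsection{Telescoping}
Fix $a,h\ge1$. We may assume that the right side of (T) is positive. Then $a+h$ is feasible, as is at least one of $a-1$ and $a$. By Lemma~\ref{lem:ranks}, all of $a,\dots,a+h$ are feasible. Adding the inequalities \eqref{eq:defect} for $a\le k<a+h$ yields
\[
(a+h-1)\frac{N_{a+h-1}}{N_{a+h}}-(a-1)\frac{N_{a-1}}{N_a}-h\ \ge\ 0.
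\]
This is (T) divided by $N_aN_{a+h}$, so part~(4) holds and the proof is complete. \qed

\begin{thebibliography}{99}

\bibitem{BD}
R.~Bubley and M.~Dyer, \emph{Faster random generation of linear extensions}, Discrete Math. \textbf{201} (1999), 81--88.

\bibitem{CPcorr}
S.~H. Chan and I.~Pak, \emph{Correlation inequalities for linear extensions}, arXiv:2211.16637.

\bibitem{Survey}
S.~H. Chan and I.~Pak, \emph{Linear extensions of finite posets}, arXiv:2311.02743.

\bibitem{CPP}
S.~H. Chan, I.~Pak and G.~Panova, \emph{Effective poset inequalities}, SIAM J. Discrete Math. \textbf{37} (2023); arXiv:2205.02798.

\bibitem{Fishburn}
P.~C. Fishburn, \emph{A correlational inequality for linear extensions of a poset}, Order \textbf{1} (1984), 127--137.

\bibitem{Holley}
R.~Holley, \emph{Remarks on the FKG inequalities}, Comm. Math. Phys. \textbf{36} (1974), 227--231.

\bibitem{Huber06}
M.~Huber, \emph{Fast perfect sampling from linear extensions}, Discrete Math. \textbf{306} (2006), 420--428.

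\bibitem{Huber25}
M.~Huber, \emph{Generating uniform linear extensions using few random bits}, arXiv:2506.14725.

\bibitem{KK}
A.~Karzanov and L.~Khachiyan, \emph{On the conductance of order Markov chains}, Order \textbf{8} (1991), 7--15.

\bibitem{Li}
Y.~Li, \emph{Log-concavity of longest increasing subsequence}, arXiv:2610.36483.

\bibitem{Stanley}
R.~P. Stanley, \emph{Two combinatorial applications of the Aleksandrov--Fenchel inequalities}, J. Combin. Theory Ser.~A \textbf{31} (1981), 56--65.

\bibitem{Virtanen}
J.~Virtanen, \emph{An inclusion coupling of prefix laws and the Chan--Pak rank inequality for all finite posets}, arXiv:2610.25227.

\end{thebibliography}

\end{document}
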